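\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{B}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\p}[1]{\medskip \noindent \emph{#1}.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Homomorphisms between braid groups: a short proof]{A short proof of the classification of homomorphisms between braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Kordek, and Margalit that classifies the homomorphisms from the braid group $\B_n$ to the braid group $\B_{2n}$ for $n \geq 5$. The proof rests on one statement about irreducible homomorphisms, which we obtain by counting marked points. It involves no induction on the number of strands, and it uses no earlier classification of homomorphisms or automorphisms.
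\end{abstract}

\maketitle

\section{Introduction}

Write $\B_n$ for the $n$-strand braid group, $\sigma_1,\dots,\sigma_{n-1}$ for its Artin generators, and $\B_n'$ for its commutator subgroup. Chen--Kordek--Margalit \cite{ckm} determined all homomorphisms $\B_n \to \B_{2n}$ for $n \geq 5$. Our purpose is to give a short proof of their theorem, one that treats all targets $\B_m$ with $m \leq 2n$ at once. We begin by recalling their terminology.

\p{Standard homomorphisms} Set $\hat\sigma_i = \sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$. The \emph{standard} homomorphisms $\B_n \to \B_m$ are the following, where $k$ ranges over $\Z$.
\begin{center}
\begin{tabular}{llll}
(1) & \emph{Trivial:} & $\sigma_i \mapsto 1$ & for all $m$ \\[.3em]
(2) & \emph{Inclusion:} & $\sigma_i \mapsto \sigma_i$ & for $m \geq n$ \\[.3em]
(3) & \emph{Diagonal inclusion:} & $\sigma_i \mapsto \sigma_i\sigma_{n+i}$ & for $m=2n$ \\[.3em]
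(4) & \emph{Flip diagonal inclusion:} & $\sigma_i \mapsto \sigma_i\sigma_{n+i}^{-1}$ & for $m=2n$ \\[.3em]
(5) & \emph{$k$-twist cabling:} & $\sigma_i \mapsto \hat\sigma_i\sigma_{2i-1}^k$ & for $m=2n$
\end{tabular}
\end{center}

\p{Transvections} Let $\rho : \B_n \to \B_m$ be a homomorphism and let $t \in \B_m$. If the rule $\sigma_i \mapsto \rho(\sigma_i)t$ defines a homomorphism $\rho^t$, then $\rho^t$ is called a \emph{transvection} of $\rho$. It is a \emph{central} transvection if $t$ commutes with $\rho(\B_n)$. A homomorphism of the form $A \circ \rho^t$ with $A \in \Aut \B_m$ is \emph{equivalent} to $\rho$, and it is \emph{centrally equivalent} to $\rho$ if $\rho^t$ can be taken central.

\p{Statement of the main theorem} The case $m=2n$ of the following is \cite[Theorem 1.1]{ckm}, and the case $n \leq m < 2n$ is \cite[Corollary 1.2]{ckm}.

\begin{theorem}\label{thm:main}
Suppose that $n \geq 5$ and $2 \leq m \leq 2n$. Every homomorphism $\B_n \to \B_m$ is equivalent to exactly one standard homomorphism, and it is centrally equivalent to that one.
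\end{theorem}

\p{Prior results} Dyer--Grossman \cite{dg} computed $\Aut \B_n$, and Lin \cite{lin} proved the case $m<n$ of Theorem~\ref{thm:main}. For $m \leq n+1$, Bell--Margalit \cite{bm} classified the injective homomorphisms, and Castel \cite{castel} classified all homomorphisms when $n \geq 6$. The homomorphisms $\B_n' \to \B_n$ were found by Kordek--Margalit \cite{km} for $n \geq 7$ and by Orevkov \cite{orevkov} for smaller $n$.

Recently De Pool--Huxford--Minahan--Schillewaert \cite[Theorem B]{dhms} classified the irreducible homomorphisms $\B_n \to \B_m$ for $n \geq 5$ and all $m$. Their theorem contains the case $r=1$ of our Proposition~\ref{prop:irr}. Its proof is much longer than ours, since there is no bound on $m$ to exploit, and it does not address reducible homomorphisms. We do not use it.

\p{Idea of the proof} Two homomorphisms differ by a transvection exactly when they agree on $\B_n'$, so the task is to determine the restriction to $\B_n'$. We cut the target disk once, along a maximal invariant multicurve. If $\B_n'$ preserves a piece, then the stabilizer of that piece has some index $r$ in $\B_n$ and acts irreducibly on a disk with $p$ marked points, where $rp \leq 2n$. Proposition~\ref{prop:irr} says that either $\B_n'$ acts trivially on this disk, or $p=n$ and $\B_n'$ acts in the usual way. The standard homomorphisms arise from the few ways of fitting pieces of the second kind into the target.

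The proposition comes from two counts. The rotations of orders $n$ and $n-1$ show that each of these two numbers divides $rp$ or $r(p-1)$, and this forces $p=n$ and $r \leq 2$. The rotation of odd order is then available in the stabilizer. A reduction curve for the image of a power of a half-twist crosses at most two of its rotated copies, and this leaves it room for only two marked points.

\p{Comparison with earlier arguments} The proof in \cite{ckm} has three rounds: endomorphisms of $\B_n$, homomorphisms from the subgroup of index two, and an induction on $m$. It also depends on Lin's theorems about homomorphisms from $\B_n'$ to symmetric groups and to smaller braid groups. By letting the index $r$ vary, we replace all of this with Proposition~\ref{prop:irr}, which also makes the Dyer--Grossman theorem unnecessary. The analysis of arcs in a fundamental domain in \cite[Section 5]{ckm} gives way to the Brouwer fixed point theorem, and the case-by-case computation of centralizers in \cite[Section 4]{ckm} gives way to Lemma~\ref{lem:rigid}.

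Several ideas are borrowed. From \cite{ckm} we take the use of the center and of the two rotations to obtain divisibility conditions (such conditions go back to Lin \cite{lin}), the comparison of a reduction system with its rotated copies, and the two normalizing moves at the end of Section~\ref{sec:cabling}. Recovering a homomorphism from its restriction to $\B_n'$ is how Kordek--Margalit \cite{km} reprove Castel's theorem on endomorphisms. The last part of the proof of Proposition~\ref{prop:irr} follows \cite{bm} and \cite{km}. The maps $\pi_c$ below are a form of the familiar interior and exterior braids \cite{gw,ckm}.


\section{Setup and overview}\label{sec:setup}

Here we fix notation and list the facts we cite. Section~\ref{sec:tv} deals with the equivalence relation, Section~\ref{sec:irr} with irreducible homomorphisms, and Section~\ref{sec:cabling} with cablings. The theorem is assembled in Section~\ref{sec:proof}.

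\p{Curves and arcs} We view $\B_m$ as the mapping class group of a disk $\D_m$ with boundary $\partial$ and with $m$ marked points along a diameter. Curves and arcs are simple and are taken up to isotopy. A \emph{curve} surrounds at least $2$ and at most $m-1$ marked points. A \emph{multicurve} is a possibly empty set of curves with pairwise geometric intersection number zero. A homomorphism to $\B_m$ is \emph{irreducible} if its image preserves no nonempty multicurve.

An \emph{arc} joins two distinct marked points, and we identify it with the curve that surrounds it. Two arcs are \emph{disjoint} if they have representatives with no common point, endpoints included. They are \emph{adjacent} if they have representatives that meet only in one common endpoint. We write $T_c$ for the Dehn twist about $c$ and $H_a$ for the half-twist about an arc $a$, so that $H_a^2=T_a$. The arc $c_i$ is the one with $H_{c_i}=\sigma_i$.

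The group $\B_m$ is torsion free, and for $m \geq 3$ its center is generated by $z=T_\partial$. A braid is \emph{periodic} if it has finite order modulo the center. An automorphism of $\B_m$ is \emph{geometric} if it is conjugation by a homeomorphism of $\D_m$. Such an automorphism is either inner, or inner composed with the \emph{inversion} $\sigma_i \mapsto \sigma_i^{-1}$, which comes from reflection in the diameter.

\p{Cited facts} Let $m \geq 3$.
\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=.4em]
\item\label{f:crs} Each $f \in \B_m$ has a canonical reduction system $\Gamma(f)$. This is a multicurve, it satisfies $\Gamma(gfg^{-1})=g(\Gamma(f))$, and it is empty exactly when $f$ is periodic or pseudo-Anosov. Some positive power of $f$ preserves each complementary region of $\Gamma(f)$ and is trivial or pseudo-Anosov on it. If $f$ and $g$ commute, then $\Gamma(f) \cup \Gamma(g)$ is a multicurve. See \cite{blm} and \cite[Chapter 13]{fm}.
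\item\label{f:per} A periodic braid of order $q$ modulo the center is represented on the open disk by a homeomorphism that is conjugate to a rotation of order $q$ and is an isometry of a complete finite-area hyperbolic metric on the complement of the marked points. In particular $q$ divides $m$ or $m-1$. See \cite[Section 7.1]{fm}.
\item\label{f:pa} The centralizer of a pseudo-Anosov braid is abelian \cite[Proposition 4.1]{gw}.
\item\label{f:twist} A braid that fixes each curve of a multicurve $M$ and is trivial on each complementary region is a multitwist: a product of powers of the $T_c$ with $c \in M \cup \{\partial\}$. A multitwist determines its nonzero exponents and the curves that carry them. See \cite[Chapter 3]{fm}.
\item\label{f:braid} If $m \geq 4$, if $a$ and $b$ are distinct arcs, and if $H_a^eH_b^eH_a^e=H_b^eH_a^eH_b^e$ with $e \neq 0$, then $a$ and $b$ are adjacent and $e=\pm1$ \cite[Lemma 4.9]{bm}.
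\end{enumerate}

\p{Cutting along a multicurve} Let $M$ be a multicurve in $\D_m$ and let $c \in M \cup \{\partial\}$. The \emph{children} of $c$ are the outermost curves of $M$ strictly inside $c$. Forget the marked points outside $c$, and collapse the disk bounded by each child to a marked point. The result is a disk $\D_c$ with some number $p(c) \geq 2$ of marked points. A braid $f$ that preserves $M$ and fixes $c$ induces a braid
\[
\pi_c(f) \in \B_{p(c)},
\]
and $\pi_c$ is a homomorphism. It is well defined up to conjugacy; when the curves are round we use the evident identification of $\D_c$ with $\D_{p(c)}$. For $d \in M \cup \{\partial\}$, the braid $\pi_c(T_d)$ is the full twist if $d$ equals or surrounds $c$, and is trivial otherwise.

\begin{lemma}\label{lem:cut}
A braid $f$ that fixes each curve of $M$ is determined by the braids $\pi_c(f)$ with $c \in M \cup \{\partial\}$.
\end{lemma}

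\begin{proof}
Suppose that every $\pi_c(f)$ is trivial. Then $f$ is trivial on each complementary region of $M$, so it is a multitwist by \ref{f:twist}. If some exponent were nonzero, an outermost $c$ with nonzero exponent would have $\pi_c(f) \neq 1$.
\end{proof}


\section{Transvections and the commutator subgroup}\label{sec:tv}

From now on $n \geq 5$. In this section we translate the equivalence relation into a statement about $\B_n'$.

\begin{proposition}\label{prop:tv}
The following hold for homomorphisms $\B_n \to \B_m$.
\begin{enumerate}
\item Two of them agree on $\B_n'$ if and only if one is a transvection of the other.
\item Every transvection of a standard homomorphism is central.
\item If $\rho_0$ and $\rho_1$ are standard, and $A \circ \rho_0=\rho_1$ on $\B_n'$ for some geometric automorphism $A$, then $\rho_0=\rho_1$.
\end{enumerate}
\end{proposition}

We need two lemmas. The first is well known (compare \cite{lin,km}). It uses the fact that, for $n \geq 5$, the \emph{commuting graph} is connected; this graph has vertices $1,\dots,n-1$ and an edge from $i$ to $j$ when $|i-j|>1$.

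\begin{lemma}\label{lem:comm}
The group $\B_n'$ is generated by the $\sigma_i\sigma_j^{-1}$ with $|i-j|>1$. It acts transitively on arcs, on ordered pairs of disjoint arcs, and on ordered pairs of adjacent arcs.
\end{lemma}

\begin{proof}
Let $K \leqslant \B_n'$ be the subgroup generated by the given elements. By connectivity, $K$ contains $\sigma_k\sigma_i^{-1}$ and $\sigma_k^{-1}\sigma_i$ for all $i$ and $k$. A generator $\sigma_i\sigma_j^{-1}$ of $K$ commutes with $\sigma_i$, so conjugating it by $\sigma_k^{\pm1}$ is the same as conjugating it by $\sigma_k^{\pm1}\sigma_i^{\mp1} \in K$. Thus $K$ is normal in $\B_n$. The quotient is cyclic, so $K=\B_n'$.

By change of coordinates, $\B_n$ is transitive on each of the three sets. Each element of these sets is fixed by a half-twist; for an adjacent pair, use an arc disjoint from both. We can multiply by a power of this half-twist to make the exponent sum zero.
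\end{proof}

For a standard homomorphism $\rho$, the braid $\rho(\sigma_i)$ is supported in the disks bounded by the multicurve $S_i(\rho)$ in the following table. Here $d_i$ is the round curve surrounding the marked points $2i-1,\dots,2i+2$.
\begin{center}
\begin{tabular}{lll}
$\rho$ & $S_i(\rho)$ & $\rho(\sigma_i)^4$ \\ \hline
trivial & $\emptyset$ & $1$ \\[.2em]
inclusion & $\{c_i\}$ & $T_{c_i}^2$ \\[.2em]
diagonal inclusion & $\{c_i,c_{n+i}\}$ & $T_{c_i}^2T_{c_{n+i}}^2$ \\[.2em]
flip diagonal inclusion & $\{c_i,c_{n+i}\}$ & $T_{c_i}^2T_{c_{n+i}}^{-2}$ \\[.2em]
$k$-twist cabling & $\{d_i\}$ & $T_{d_i}^2(T_{c_{2i-1}}T_{c_{2i+1}})^{k-2}$
\end{tabular}
\end{center}
The last row holds because conjugation by $\hat\sigma_i$ interchanges $\sigma_{2i-1}$ and $\sigma_{2i+1}$, and because $(\hat\sigma_i\sigma_{2i-1}\sigma_{2i+1})^2=T_{d_i}$.

\begin{lemma}\label{lem:rigid}
Let $\rho_0$ and $\rho_1$ be standard and let $A$ be a geometric automorphism. If $A \circ \rho_0=\rho_1$ on $\B_n'$, then $A \circ \rho_0=\rho_1$ on $\B_n$.
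\end{lemma}

\begin{proof}
Say that $A$ is conjugation by $h$. For a standard $\rho$ and $j \in \{3,4\}$, the outermost curves of the multitwist $\rho(\sigma_1\sigma_j^{-1})^4$ are those of $S_1(\rho) \cup S_j(\rho)$. The curves common to these two sets are those of $S_1(\rho)$. By \ref{f:twist}, then, $h$ carries $S_1(\rho_0)$ to $S_1(\rho_1)$, and hence $S_3(\rho_0)$ to $S_3(\rho_1)$. The hypothesis for $\sigma_1\sigma_3^{-1}$ can be written as
\[
\rho_1(\sigma_1)^{-1}A(\rho_0(\sigma_1))=\rho_1(\sigma_3)^{-1}A(\rho_0(\sigma_3)).
\]
The two sides are supported in the disks bounded by $S_1(\rho_1)$ and by $S_3(\rho_1)$, respectively. These disks are disjoint, so both sides are trivial by Lemma~\ref{lem:cut}. Since $\sigma_1$ and $\B_n'$ generate $\B_n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
We have $\rho^t(\sigma_i\sigma_j^{-1})=\rho(\sigma_i\sigma_j^{-1})$, so $\rho^t=\rho$ on $\B_n'$ by Lemma~\ref{lem:comm}. Conversely, if $\rho_1=\rho$ on $\B_n'$, then $\rho_1(\sigma_i)=\rho(\sigma_i\sigma_1^{-1})\rho_1(\sigma_1)=\rho(\sigma_i)t$ with $t=\rho(\sigma_1)^{-1}\rho_1(\sigma_1)$. This proves (1).

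For (2), let $\rho$ be standard and let $g \in \B_n'$. Since $\rho^t$ and $\rho$ agree on $g$ and on $\sigma_1g\sigma_1^{-1}$, the element $t$ commutes with $\rho(g)$. Now apply Lemma~\ref{lem:rigid} with $\rho_0=\rho_1=\rho$ and with $A$ equal to conjugation by $t$.

For (3), Lemma~\ref{lem:rigid} gives $A(\rho_0(\sigma_1)^4)=\rho_1(\sigma_1)^4$. A homeomorphism preserves the number of marked points inside each curve of a multitwist, and it preserves all of the exponents or negates all of them. The table then shows that $\rho_0=\rho_1$.
\end{proof}


\section{Irreducible homomorphisms}\label{sec:irr}

This section contains the main step of the proof.

\begin{proposition}\label{prop:irr}
Let $G$ be a subgroup of finite index $r$ in $\B_n$ that contains $\B_n'$. Let $\psi : G \to \B_p$ be an irreducible homomorphism, where $p \geq 2$ and $rp \leq 2n$. If $\psi(\B_n')$ is nontrivial, then $p=n$ and $\psi$ agrees on $\B_n'$ with a geometric automorphism of $\B_n$.
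\end{proposition}

Throughout the section we fix such a $\psi$ with $\psi(\B_n') \neq 1$. The group $G$ consists of the braids with exponent sum divisible by $r$. For an arc $a$ in $\D_n$ we set
\[
x_a=\psi(H_a^r),
\]
so that $x_{g(a)}=\psi(g)x_a\psi(g)^{-1}$ for $g \in G$. If $a$ and $b$ are disjoint, then $x_a$ and $x_b$ commute and $\psi(H_aH_b^{-1})^r=x_ax_b^{-1}$.

\subsection{Half-twists and the center}

We first find the Nielsen--Thurston types of $x_a$ and $\psi(z^r)$.

\begin{lemma}\label{lem:types}
If $a$ and $b$ are disjoint and $k \neq 0$, then $x_a^k \neq x_b^k$. Moreover $p \geq 3$, the braid $\psi(z^r)$ is periodic, and $\Gamma(x_a)$ is nonempty for every arc $a$.
\end{lemma}

\begin{proof}
If $x_a^k=x_b^k$, then $\psi(H_aH_b^{-1})$ has finite order and so is trivial. By Lemma~\ref{lem:comm}, the $\B_n'$-conjugates of $H_aH_b^{-1}$ generate $\B_n'$. Thus $\psi(\B_n')=1$, a contradiction.

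Since $x_a$ and $x_b$ are conjugate under $\psi(\B_n')$, it follows that no nonzero power of $x_a$ commutes with $\psi(\B_n')$. In particular $\psi(G)$ is not abelian, $p \geq 3$, and $x_a$ is not periodic. The braid $\psi(z^r)$ commutes with $\psi(G)$. So it has empty canonical reduction system by irreducibility, and it is not pseudo-Anosov by \ref{f:pa}. Hence it is periodic.

It remains to show that $x_a$ is not pseudo-Anosov. If it were, then every $\psi(\sigma_i^r)$ would have abelian centralizer. Commuting elements with abelian centralizers have the same centralizer, and the commuting graph is connected, so the $\psi(\sigma_i^r)$ would share one centralizer. This would contain each $\psi(\sigma_i\sigma_j^{-1})$ with $|i-j|>1$, and hence all of $\psi(\B_n')$. That contradicts the previous paragraph.
\end{proof}

\subsection{The number of marked points}

Let $\ell \in \{n-1,n\}$. Picture $\ell$ of the marked points of $\D_n$ as the vertices of a regular polygon, with the remaining one, if any, at the center. Let $a_i$, for $i \in \Z/\ell$, be the sides in cyclic order, and let $\alpha$ be the braid that rotates the polygon by one step. Thus $\alpha(a_i)=a_{i+1}$ and $\alpha^\ell=z$. The sides $a_0$ and $a_j$ are disjoint unless $j \in \{0,\pm1\}$.

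\begin{lemma}\label{lem:number}
If $\alpha^j \in G$ and $\psi(\alpha^j)$ is central in $\B_p$, then $\ell$ divides $j$. Furthermore, $p=n$ and $r \leq 2$.
\end{lemma}

\begin{proof}
If $\psi(\alpha^j)$ is central, then $x_{a_0}=x_{a_j}=x_{a_{2j}}$. If $\ell$ does not divide $j$, then one of $a_j$ and $a_{2j}$ is disjoint from $a_0$, because $\ell \geq 4$. This contradicts Lemma~\ref{lem:types}.

The braid $\psi(\alpha^r)$ is a root of $\psi(z^r)$, so it is periodic. By \ref{f:per}, its $p$th or its $(p-1)$st power is central. Hence each of $n$ and $n-1$ divides $rp$ or $r(p-1)$. These last two numbers are positive and at most $2n$. So one of them lies in $\{n,2n\}$, and the other lies in $\{n-1,2n-2\}$. Their difference $r$ divides both, so it divides $\gcd(2n,2n-2)=2$. Since $n \geq 5$, the only choices that differ by at most $2$ are $(n,n-1)$ and $(2n,2n-2)$. In both cases $p=n$.
\end{proof}

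\subsection{The odd rotation}

We now take $\ell$ to be whichever of $n-1$ and $n$ is odd, so that $\ell \geq 5$.

\begin{lemma}\label{lem:curve}
For each arc $a$, the multicurve $\Gamma(x_a)$ is a single curve $a'$, which surrounds two marked points. If $a$ and $b$ are disjoint or adjacent, then $a' \neq b'$.
\end{lemma}

\begin{proof}
Since $\ell+1$ is even and $r \leq 2$, the braid $\beta=\alpha^{\ell+1}$ lies in $G$. It takes $a_i$ to $a_{i+1}$, and $\psi(\beta)$ is periodic. The order of $\psi(\beta)$ modulo the center is a multiple of $\ell$ by Lemma~\ref{lem:number}, and it is at most $n$ by \ref{f:per}. So it equals $\ell$. Represent $\psi(\beta)$ by an isometric rotation $\theta$ as in \ref{f:per}. Then $\theta$ cyclically permutes $\ell$ marked points, and any other marked point is at its center. Label these $\ell$ points by $\Z/\ell$ so that $\theta$ adds $1$.

Let $E$ and $F$ be closed disks, possibly equal, bounded by the geodesic representatives of curves of $\Gamma(x_{a_0})$. The boundary of $\theta^k(E)$ lies in $\Gamma(x_{a_k})$, and $x_{a_k}$ commutes with $x_{a_0}$ for $k \neq \pm1$. So \ref{f:crs} gives:
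\begin{equation}\label{eq:star}
\parbox{.8\textwidth}{if $E$ and $F$ contain the same number of marked points and $k \neq \pm1$ in $\Z/\ell$, then $\theta^k(E)$ and $F$ are equal or disjoint.}
\tag{$*$}
\end{equation}

We claim that $E$ does not contain the center of $\theta$. Otherwise $\theta^2(E)=E$ by \eqref{eq:star}. As $\ell$ is odd, this gives $\theta(E)=E$. Then $E$ contains every marked point, which is impossible.

By the claim and the Brouwer fixed point theorem, no nontrivial power of $\theta$ preserves $E$. So by \eqref{eq:star}, the disks $E$ and $\theta^k(E)$ are disjoint for $k \notin \{0,\pm1\}$. In other words, the labels of any two marked points of $E$ differ by $\pm1$. Since $\ell>3$, the disk $E$ contains exactly two marked points, and they are consecutive.

The same holds for $F$. Say that $E$ contains $\{0,1\}$ and $F$ contains $\{k,k+1\}$. Each of $\theta^{k-1}(E)$ and $\theta^{k+1}(E)$ meets $F$ and is different from $F$. By \eqref{eq:star}, both $k-1$ and $k+1$ lie in $\{\pm1\}$. As $\ell \geq 5$ this forces $k=0$, and then $E=F$ by \eqref{eq:star} again.

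Thus $\Gamma(x_{a_0})$ is a single curve $a_0'$ surrounding two marked points, and its translates $a_1'$ and $a_2'$ are different from it. The transitivity in Lemma~\ref{lem:comm} gives the general statement.
\end{proof}

We regard each $a'$ as an arc. We have $g(a)'=\psi(g)(a')$ for $g \in G$, and if $a$ and $b$ are disjoint then so are $a'$ and $b'$, by \ref{f:crs}.

\begin{proof}[Proof of Proposition~\ref{prop:irr}]
We know that $p=n$. We claim that there is an $e \neq 0$ such that
\begin{equation}\label{eq:e}
\psi(H_aH_b^{-1})=H_{a'}^eH_{b'}^{-e} \quad \text{whenever $a$ and $b$ are disjoint.}
\tag{$**$}
\end{equation}
By Lemma~\ref{lem:comm} it is enough to treat one pair $(a,b)$. Since $x_a$ commutes with $x_b$, it fixes $b'$, so no power of $x_a$ is pseudo-Anosov on the outside of $a'$. The inside of $a'$ has only two marked points. By \ref{f:crs} and \ref{f:twist}, we have $x_a^k=T_{a'}^jz^s$ for some $k>0$ and some $j$ and $s$. Conjugating gives $x_b^k=T_{b'}^jz^s$. So $y=\psi(H_aH_b^{-1})$ satisfies
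\[
y^{rk}=T_{a'}^jT_{b'}^{-j},
\]
and $j \neq 0$ by Lemma~\ref{lem:types}. The braid $y$ commutes with $x_a$ and $x_b$, so it fixes $a'$ and $b'$. Cut along $\{a',b'\}$. The braid $\pi_\partial(y)$ has finite order and so is trivial. The braids $\pi_{a'}(y)$ and $\pi_{b'}(y)$ in $\B_2 \cong \Z$ are $e$ and $-e$, where $e=2j/(rk)$. The claim now follows from Lemma~\ref{lem:cut}.

Next let $a$ and $b$ be adjacent, and choose an arc $d$ disjoint from both. The braids $H_aH_d^{-1}$ and $H_bH_d^{-1}$ satisfy the braid relation. Apply \eqref{eq:e} and cancel the powers of $H_{d'}$, which commutes with $H_{a'}$ and $H_{b'}$. We find that $H_{a'}^e$ and $H_{b'}^e$ satisfy the braid relation. Since $a' \neq b'$, fact \ref{f:braid} shows that $e=\pm1$ and that $a'$ and $b'$ are adjacent.

So among the arcs $c_1',\dots,c_{n-1}'$, consecutive ones are adjacent and the others are disjoint. Their geodesic representatives therefore form an embedded path through all $n$ marked points. Choose a homeomorphism $h$ of $\D_n$ that takes each $c_i$ to $c_i'$, and that preserves orientation if $e=1$ and reverses it if $e=-1$. Then $h\sigma_ih^{-1}=H_{c_i'}^e$. By \eqref{eq:e} and Lemma~\ref{lem:comm}, $\psi$ agrees on $\B_n'$ with conjugation by $h$.
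\end{proof}


\section{Cablings}\label{sec:cabling}

Call two homomorphisms $\B_n \to \B_m$ \emph{geometrically equivalent} if their restrictions to $\B_n'$ differ by a geometric automorphism of $\B_m$. Conjugation, inversion, and transvection all preserve the geometric equivalence class, the last by Proposition~\ref{prop:tv}(1). In this section we recognize the $k$-twist cablings.

\begin{proposition}\label{prop:cabling}
Let $\rho : \B_n \to \B_{2n}$ be a homomorphism whose image preserves a multicurve $M$ consisting of $n$ curves that each surround two marked points. Suppose that $\pi_\partial \circ \rho$ agrees on $\B_n'$ with a geometric automorphism of $\B_n$. Then $\rho$ is geometrically equivalent to a $k$-twist cabling.
\end{proposition}

\begin{proof}
After conjugating, $M=\{c_1,c_3,\dots,c_{2n-1}\}$. Write $\tau_q=\sigma_{2q-1}$. The map $\pi_\partial$ takes $\hat\sigma_i$ to $\sigma_i$ and $z$ to $z$. By Lemma~\ref{lem:cut}, its kernel is the abelian group generated by $\tau_1,\dots,\tau_n$. Conjugation by $\hat\sigma_i$ interchanges $\tau_i$ and $\tau_{i+1}$ and fixes the other $\tau_q$.

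After conjugating by a word in the $\hat\sigma_i$ and inverting if necessary, $\pi_\partial \circ \rho$ is the identity on $\B_n'$. Parts (1) and (2) of Proposition~\ref{prop:tv}, with $m=n$, then give $\pi_\partial(\rho(\sigma_i))=\sigma_iz^s$ for some $s$. Transvecting $\rho$ by $z^{-s}$, we arrange that
\[
\rho(\sigma_i)=\hat\sigma_i\,\tau_1^{v(i,1)}\cdots\tau_n^{v(i,n)}
\]
for some integers $v(i,q)$.

We claim that $v(i,q)$ takes the same value $v$ on all pairs with $q \notin \{i,i+1\}$. For such a pair, $\rho(\sigma_i)$ fixes the $q$th curve of $M$, and $v(i,q)$ is the element of $\B_2 \cong \Z$ that it induces inside that curve. Given a second such pair $(\bar\imath,\bar q)$, some $g \in \B_n$ takes $c_i$ to $c_{\bar\imath}$ and takes the $q$th marked point to the $\bar q$th. Then $\rho(g)$ conjugates $\rho(\sigma_i)$ to $\rho(\sigma_{\bar\imath})$ and takes the $q$th curve of $M$ to the $\bar q$th. The claim follows.

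The braid $\tau_1\cdots\tau_n$ commutes with the image of $\rho$. After transvecting by $(\tau_1\cdots\tau_n)^{-v}$ we have $\rho(\sigma_i)=\hat\sigma_i\tau_i^{k_i}\tau_{i+1}^{l_i}$ for some integers $k_i$ and $l_i$. Choose integers $u_q$ with $u_{i+1}-u_i=l_i$ for all $i$. Conjugation by $\tau_1^{u_1}\cdots\tau_n^{u_n}$ changes $\rho(\sigma_i)$ into $\hat\sigma_i\tau_i^{k_i+l_i}$. These braids are conjugate to one another, so they have the same exponent sum. Hence $k=k_i+l_i$ is independent of $i$, and we have reached the $k$-twist cabling.
\end{proof}


\section{Proof of the main theorem}\label{sec:proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with uniqueness. By Proposition~\ref{prop:tv}(1), two homomorphisms are equivalent exactly when their restrictions to $\B_n'$ differ by an automorphism of $\B_m$. So suppose that $\rho_0$ and $\rho_1$ are standard and that $A \circ \rho_0=\rho_1$ on $\B_n'$ for some $A \in \Aut \B_m$. If $m<n$ there is only one standard homomorphism, so assume $m \geq n$. The map $A$ is surjective, hence irreducible. Proposition~\ref{prop:irr}, with $m$ in place of $n$ and with $r=1$, shows that $A$ agrees with a geometric automorphism on $\B_m'$, a group that contains $\rho_0(\B_n')$. Thus $\rho_0=\rho_1$ by Proposition~\ref{prop:tv}(3).

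Now let $\rho : \B_n \to \B_m$ be any homomorphism. We will show that $\rho$ is geometrically equivalent to a standard homomorphism. By parts (1) and (2) of Proposition~\ref{prop:tv}, it is then centrally equivalent to it.

Let $M$ be a maximal multicurve preserved by $\rho(\B_n)$; it may be empty. Suppose that $c \in M \cup \{\partial\}$ is fixed by $\rho(\B_n')$. Let $G$ be the stabilizer of $c$ in $\B_n$, let $r$ be its index, and consider
\[
\psi_c=\pi_c \circ \rho : G \to \B_{p(c)}.
\]
The $r$ curves in the orbit of $c$ bound disjoint disks, each with at least $p(c)$ marked points, so $rp(c) \leq 2n$. Also, $\psi_c$ is irreducible. Indeed, a nonempty invariant multicurve in $\D_c$ would give a $\rho(G)$-invariant multicurve of new curves in the region between $c$ and its children. Its $r$ translates would lie in different complementary regions of $M$, and adding them to $M$ would contradict maximality.

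Call such a $c$ \emph{active} if $\psi_c(\B_n')$ is nontrivial. If $c$ is not active, then $\rho(\B_n')$ fixes each of its children. If $c$ is active, then by Proposition~\ref{prop:irr} we have $p(c)=n$, and $\psi_c$ agrees on $\B_n'$ with a geometric automorphism. In particular $\B_n'$ permutes the $n$ marked points of $\D_c$ transitively, so $c$ has either $n$ children or none. There are two cases.

\medskip
\noindent\emph{Case 1: Some active $c$ has $n$ children.} Each child surrounds at least two marked points, and $m \leq 2n$. So $m=2n$, $c=\partial$, and $M$ consists of $n$ curves that each surround two marked points. Proposition~\ref{prop:cabling} applies.

\medskip
\noindent\emph{Case 2: No active $c$ has children.} Working inward from $\partial$, we see that $\rho(\B_n')$ fixes every curve of $M$. The active elements of $M \cup \{\partial\}$ bound disjoint disks with $n$ marked points each, so there are at most two of them. After conjugating, they are round, the first (if any) surrounds the first $n$ marked points, and the second (if any) surrounds the last $n$. After a further conjugation by braids supported in these disks, each active $\psi_c$ agrees on $\B_n'$ with the identity or with the inversion. Inverting $\rho$ if necessary, we may assume that the first one agrees with the identity.

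If there is no active $c$, let $\rho_0$ be the trivial map. If there is one, let $\rho_0$ be the inclusion. If there are two, let $\rho_0$ be the diagonal or the flip diagonal inclusion, according as the second $\psi_c$ agrees with the identity or with the inversion. For each $g \in \B_n'$, the braids $\rho(g)$ and $\rho_0(g)$ fix every curve of $M$ and have the same image under every $\pi_c$. By Lemma~\ref{lem:cut} they are equal. Thus $\rho=\rho_0$ on $\B_n'$, and the theorem is proved.
\end{proof}

\end{document}
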